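\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\da}{\dagger}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Fock}{{\rm Fock}}

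\begin{document}

\title{Observable Fields in Free String Field Theory:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dimock's theorem on the covariant free open bosonic
string field. In 26 dimensions this field descends to observable fields on a
Hilbert space, which have a causal commutator and transform under a unitary
representation of the inhomogeneous Lorentz group. The proof is self-contained.
In particular it includes the no-ghost theorem, by a shortened form of the
argument of Goddard and Thorn.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

\subsection{Overview}

A free string field can be made both Lorentz covariant and local in the center
of mass coordinate, if one accepts an indefinite inner product. One would like
to know how much of this survives when the constraints are imposed, and whether
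the resulting states form a Hilbert space.

Locality was studied first in the light cone gauge \cite{Mar93}, \cite{Low94},
\cite{Dim00}. The covariant problem was treated by Dimock \cite{Dim02}. He
showed that in 26 dimensions the field, smeared with constrained test functions,
acts on the physical space and keeps its commutator and its covariance. This is
Theorem \ref{main} below. Tomassini \cite{Tom08} later constructed constrained
test functions with arbitrarily small support.

The hard part of Dimock's theorem is the positivity of the inner product, and
for this both papers quote the no-ghost theorem. That theorem is due to Brower
\cite{Bro72} and to Goddard and Thorn \cite{GoTh72}. The proof in \cite{GoTh72}
rests on a basis built over the transverse physical states, extending one of
Brower and Thorn \cite{BrTh71}. Thorn \cite{Tho87} streamlined it by ordering the
basis so that a matrix of inner products becomes triangular (see also
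\cite{Tho11}). Other proofs go through BRST cohomology, which must then be
compared with the space of constrained states \cite{KaOg83}, \cite{FGZ86},
\cite{Pol98}. Short versions of these are in \cite{FuOh06} and
\cite[Appendix B]{SGP26}.

Here we prove the whole theorem, positivity included, with two simplifications.
The first is that transverse physical states are never introduced. We regard
string states as polynomials in light cone oscillators. Each Virasoro operator
$L_{-m}$ is then multiplication by one variable, plus terms of lower boost
weight. This gives at once the splitting of the state space which the
Goddard--Thorn argument requires (Lemma \ref{split}). No matrix of inner
products, DDF operator, ghost field or character formula is needed. The second
is that we second quantize the quotient map from constrained to physical
one-string states. The physical Fock space, the observable fields and the
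unitary representation all come from this one map. It replaces the direct
integrals of quotient spaces and the tensor factorization of Fock space used in
\cite{Dim02}.

Several ideas are borrowed. The model and the theorems are Dimock's. The two
summands in Lemma \ref{split}, and their use in Lemma \ref{noghost} together with
the operator $2L_2+3L_1^2$, are from Goddard and Thorn; see also
\cite[Section 2.3]{GSW87}. Grading by boost weight is familiar from the BRST
proofs, for example \cite[Section 4.4]{Pol98}. Comparisons of Virasoro monomials
with oscillator monomials occur in \cite{BrTh71} and in the treatment of the
vanishing theorem of \cite{FGZ86} in \cite{AsNa00}. The passage to a quotient of
Fock space is the Gupta--Bleuler method \cite{StWi74}. Our contribution is the
shorter route through these ideas. The only results we quote are textbook facts
about Fock space and the scalar Klein--Gordon equation.

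\subsection{Measures on the mass shells}

Let $d\geq 3$ and let $p\cdot x=\eta_{\mu\nu}p^\mu x^\nu=-p^0x^0+\vec p\cdot\vec x$
on $\bbR^d$. We write $p^2=p\cdot p$, and $|p|$ for the Euclidean length. Lorentz
transformations are proper and orthochronous. The index $r$ runs over
$0,2,4,\dots$. The shell $V_r^+=\{p: p^2+r=0,\ p^0>0\}$ carries the Lorentz
invariant measure \cite{ReSi75}
\begin{equation}
d\mu_r(p)=\frac{d\vec p}{2\om_r(\vec p)},\qquad \om_r(\vec p)=\sqrt{|\vec p|^2+r}.
\end{equation}
On this shell $|p|\geq\sqrt r$ and $|p|\geq\om_r(\vec p)\geq|\vec p|$. Hence
\begin{equation}\label{sum}
\sum_r\int\frac{d\mu_r(p)}{(1+|p|)^{2d}}
\leq\sum_r\frac1{(1+\sqrt r)^{d}}\int\frac{d\vec p}{2|\vec p|\,(1+|\vec p|)^{d}}<\infty .
\end{equation}

We shall use the tempered distributions
\begin{equation}\label{Delta}
\begin{split}
\Delta_r^+(x)&=(2\pi)^{1-d}\int e^{ip\cdot x}\,d\mu_r(p),\\
\Delta_r(x)&=-2\,{\rm Im}\,\Delta_r^+(x)
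=(2\pi)^{1-d}\int e^{i\vec p\cdot\vec x}\,
\frac{\sin(\om_r(\vec p)x^0)}{\om_r(\vec p)}\,d\vec p .
\end{split}
\end{equation}
The second solves $(-\square+r)\Delta_r=0$ with Cauchy data $(0,\delta)$. It is
therefore the retarded minus the advanced fundamental solution. By finite
propagation speed it is supported in $\{x: x^2\leq0\}$; see
\cite[Chapter 3]{BGP07}.

\section{The single string}

\subsection{Unconstrained}

Let $\cD_0$ be the space of complex polynomials in commuting variables
$\al^\mu_{-n}$, where $n\geq1$ and $0\leq\mu<d$. Let $\Om_0$ be the constant
polynomial $1$. The variables act by multiplication, and we put
$\al_n^\mu=n\,\eta^{\mu\nu}\pa/\pa\al^\nu_{-n}$ for $n\geq1$. Then
\begin{equation}\label{ccr}
[\al_m^\mu,\al_n^\nu]=m\,\delta_{m+n}\,\eta^{\mu\nu}.
\end{equation}
There is a unique Hermitian form $\ip{\cdot}{\cdot}$, antilinear in the first
entry, with $\ip{\Om_0}{\Om_0}=1$ and $(\al_n^\mu)^\da=\al_{-n}^\mu$. Distinct
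monomials are orthogonal. The square of a monomial is positive or negative
according as it has an even or odd number of factors with $\mu=0$. Let $\cJ$
multiply each monomial by this sign. Then $(\psi,\chi)=\ip{\psi}{\cJ\chi}$ is
positive definite, and the completion of $\cD_0$ is a Hilbert space $\cF$, called
$\cF(\ell^2)$ in \cite{Dim02}. Norms and topologies refer to the definite inner
product.

The operator $N=\sum_{n\geq1}\al_{-n}\cdot\al_n$ multiplies a monomial by its
\emph{level}, the sum of its mode numbers $n$. Each level is finite dimensional.
Put $M^2=2(N-1)$, let $P_r$ be the projection onto $M^2=r$, and let
$\cF_+=\bigoplus_rP_r\cF$. Thus $\cF_+$ omits only the tachyon state $\Om_0$.

For $p\in\bbR^d$ set $\al_0=p$ and define $L_m=L_m(p)$ on $\cD_0$ by
\begin{equation}\label{L}
L_0=\tfrac12p^2+N,\qquad
L_m=\tfrac12\sum_{n\in\mathbb Z}\al_{m-n}\cdot\al_n\quad(m\neq0).
\end{equation}
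The operator $L_m$ lowers the level by $m$, and $L_m^\da=L_{-m}$. We recall the
standard Virasoro relations, in the form that we need.

\begin{lem}\label{vir}
We have $[L_m,\al_n^\mu]=-n\,\al^\mu_{m+n}$, and $[L_m,L_n]=(m-n)L_{m+n}$ if
$m+n\neq0$. Also
\begin{equation}
[L_1,L_{-1}]=2L_0,\qquad [L_2,L_{-2}]=4L_0+d/2 .
\end{equation}
\end{lem}

\pr The first relation follows from (\ref{ccr}). By the Jacobi identity it implies
that $[L_m,L_n]-(m-n)L_{m+n}$ commutes with every oscillator. Such an operator
maps $\Om_0$ to a polynomial whose derivatives all vanish, and so it is a scalar.
If $m+n\neq0$ it changes the level, and the scalar is zero. The two remaining
scalars are read off from $L_0\Om_0=\frac12p^2\,\Om_0$ and
\[
\ip{L_{-1}\Om_0}{L_{-1}\Om_0}=p^2,\qquad
\ip{L_{-2}\Om_0}{L_{-2}\Om_0}=2p^2+d/2 .
\]
\eop

A Lorentz transformation $\La$ acts on $\cD_0$ by the substitution $\Ga(\La)$
which sends $v\cdot\al_{-n}$ to $(\La v)\cdot\al_{-n}$. This preserves the levels
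and the indefinite inner product, and
\begin{equation}\label{cov}
\Ga(\La)L_m(p)=L_m(\La p)\Ga(\La).
\end{equation}
On $\cF$ we let $\Ga(\La)$ act level by level. It is in general unbounded.

\subsection{On shell}

\begin{defn}
The single string space without tachyons is
\begin{equation}
\cH_+=\bigoplus_r\cH_r,\qquad \cH_r=\cL^2(V_r^+,\cF,d\mu_r),
\end{equation}
with the indefinite inner product
$\ip\psi\chi=(\psi,\cJ\chi)=\sum_r\int\ip{\psi_r(p)}{\chi_r(p)}\,d\mu_r(p)$. The
inhomogeneous Lorentz group acts by
\begin{equation}\label{U}
(U(a,\La)\psi)_r(p)=e^{-ip\cdot a}\,\Ga(\La)\psi_r(\La^{-1}p).
\end{equation}
\end{defn}

The last formula needs a domain. Call the subspace of $\cH_+$ with one fixed shell
and one fixed level a \emph{block}. The blocks are mutually orthogonal for both
inner products. On each block (\ref{U}) is a strongly continuous representation by
bounded operators which preserve $\ip\cdot\cdot$. We let $U(a,\La)$ act block by
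block, on all $\psi\in\cH_+$ whose image is again in $\cH_+$. It preserves
$\ip\cdot\cdot$ on this domain. Finite sums of vectors from blocks form a dense
domain which is invariant under the whole group.

\subsection{Constrained}

The constrained states of momentum $p$ are
\begin{equation}
\cH'(p)=\{\psi\in\cD_0:\ L_0\psi=\psi,\ \ L_m\psi=0\ \text{ for } m>0\}.
\end{equation}
If $p\in V_r^+$, the first condition says that $\psi\in P_r\cF$. We now show that
the inner product is nonnegative on $\cH'(p)$ when $d=26$.

Fix $p\neq0$. Null vectors span $\bbR^d$, so there is a null vector $k$ with
$k\cdot p=1$. The vector $l=p-\frac12p^2k$ is also null, and $k\cdot l=1$. The
orthogonal complement of $k$ and $l$ is spacelike. Choose an orthonormal basis
$e_1,\dots,e_{d-2}$ for it, and take as new variables
\begin{equation}
x_n=k\cdot\al_{-n},\qquad y_n=l\cdot\al_{-n},\qquad z_n^i=e_i\cdot\al_{-n}
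\qquad(n\geq1).
\end{equation}
By (\ref{ccr}) their adjoints are
\begin{equation}\label{adj}
k\cdot\al_n=n\frac{\pa}{\pa y_n},\qquad l\cdot\al_n=n\frac{\pa}{\pa x_n},\qquad
e_i\cdot\al_n=n\frac{\pa}{\pa z_n^i}.
\end{equation}
Define two subspaces of $\cD_0$, both graded by level:
\begin{equation}
\cW=\{\text{polynomials in the $x_n$ and $z_n^i$ only}\},\qquad
\cR=\sum_{m>0}L_{-m}\cD_0 .
\end{equation}

\begin{lem}\label{split}\
\begin{enumerate}
\item The inner product is nonnegative on $\cW$, and $L_m\cW\subset\cW$ for $m>0$.
\item $\cD_0=\cW\oplus\cR$ as a vector space.
\end{enumerate}
\end{lem}

\pr By (\ref{adj}), $\cW$ is the common kernel of the operators $k\cdot\al_n$ with
$n>0$. It is preserved by $L_m$ for $m>0$, because
$[L_m,k\cdot\al_n]=-n\,k\cdot\al_{m+n}$. Since $x_n^\da=k\cdot\al_n$, every
multiple of $x_n$ is orthogonal to $\cW$. So the square of $w\in\cW$ is unchanged
when we set all $x_n=0$. What remains is a polynomial in the $z_n^i$, and the
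monomials in these variables are orthogonal with positive squares. This proves
the first part.

For the second, let the \emph{weight} of a monomial be its degree in the $y$'s
minus its degree in the $x$'s. For every $n\neq0$ the operator $l\cdot\al_n$
raises the weight by one, $k\cdot\al_n$ lowers it by one, and $e_i\cdot\al_n$
preserves it. Since $\eta=k\otimes l+l\otimes k+\sum_ie_i\otimes e_i$, a product
$\al_n\cdot\al_{n'}$ with $n,n'\neq0$ preserves the weight. The other terms of
$L_{-m}$ add up to $p\cdot\al_{-m}=y_m+\frac12p^2x_m$. Thus for $m>0$
\begin{equation}
L_{-m}=y_m+(\text{terms which do not raise the weight}).
\end{equation}
Every monomial is uniquely of the form $y_{m_1}\cdots y_{m_j}w$, where
$m_1\geq\dots\geq m_j$ and $w$ is a monomial in $\cW$. We have
\begin{equation}\label{basis}
L_{-m_1}\cdots L_{-m_j}w=y_{m_1}\cdots y_{m_j}w+(\text{monomials of lower weight}).
\end{equation}
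On each level this is a finite triangular system with ones on the diagonal. Hence
the vectors (\ref{basis}) are a basis of $\cD_0$.

The basis vectors with $j=0$ span $\cW$, and those with $j\geq1$ lie in $\cR$. It
remains to see that the latter span $\cR$. Applying $L_{-m}$ to a basis vector
gives a nonempty word in $L_{-1},L_{-2},\dots$ acting on some $w$. By Lemma
\ref{vir}, exchanging two adjacent letters changes a word by a multiple of a
shorter nonempty word. By induction on the length, every nonempty word is a
linear combination of ordered nonempty words.
\eop

\begin{lem}[No ghosts]\label{noghost}
If $d=26$ and $p\neq0$, then $\ip\psi\psi\geq0$ for all $\psi\in\cH'(p)$.
\end{lem}

\pr Write $\psi=w+s$ with $w\in\cW$ and $s\in\cR$, both at the level of $\psi$.
Since $[L_{-1},L_{-m}]=(m-1)L_{-m-1}$, we have $\cR=L_{-1}\cD_0+L_{-2}\cD_0$.
Taking components of the appropriate levels, we may write
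\begin{equation}
s=L_{-1}\xi+L_{-2}\zeta,\qquad L_0\xi=0,\qquad L_0\zeta=-\zeta .
\end{equation}
Put $\chi=L_1\xi+3\zeta$, so that $L_0\chi=-\chi$. With $\equiv$ denoting equality
modulo $\cR$, Lemma \ref{vir} gives
\begin{equation}\label{26}
\begin{split}
L_1s&=L_{-1}\chi+L_{-2}L_1\zeta\equiv0,\\
L_1^2s&\equiv2L_0\chi=-2\chi,\\
L_2s&\equiv3L_1\xi+(4L_0+13)\zeta=3\chi .
\end{split}
\end{equation}
So both $A=L_1$ and $A=2L_2+3L_1^2$ map $s$ into $\cR$. Both annihilate $\psi$ and
preserve $\cW$. Hence $Aw=-As$ lies in $\cW\cap\cR=\{0\}$, and we conclude that
$L_1w=L_2w=0$. Therefore $s$ is orthogonal to $w$ as well as to $\psi$, and
\begin{equation}
\ip\psi\psi=\ip w\psi=\ip ww\geq0 .
\end{equation}
\eop

For the rest of this section $d=26$. The constrained subspace of $\cH_+$ is
\begin{equation}
\cH'_+=\bigoplus_r\cH'_r,\qquad
\cH'_r=\{\psi\in\cH_r:\ \psi(p)\in\cH'(p)\ \text{for almost every }p\}.
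\end{equation}
It is closed, since a convergent sequence in $\cL^2$ has a subsequence converging
almost everywhere. Integrating Lemma \ref{noghost} shows that $\ip\cdot\cdot$ is
nonnegative on $\cH'_+$. By the Schwarz inequality the vectors of square zero in
$\cH'_+$ form the subspace $\cH''_+=\cH'_+\cap(\cH'_+)^\perp$, where $\perp$ refers
to $\ip\cdot\cdot$. Let $\cH_+^{phys}$ be the Hilbert space completion of
$\cH'_+/\cH''_+$ in this inner product, and let $q$ be the quotient map:
\begin{equation}\label{q}
q:\cH'_+\to\cH_+^{phys},\qquad (q\psi,q\chi)=\ip\psi\chi .
\end{equation}
The map $q$ has dense range. It is a contraction, because
$\ip\psi\psi\leq\|\psi\|^2$.

\begin{lem}\label{u}
There is a strongly continuous unitary representation $u(a,\La)$ on $\cH_+^{phys}$
such that $u(a,\La)q\psi=qU(a,\La)\psi$ for all $\psi\in\cH'_+$ in the domain of
$U(a,\La)$.
\end{lem}

\pr Each $\cH'_r$ lies in a single block and is invariant by (\ref{cov}). So on
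finite sums of vectors from the $\cH'_r$ we have a strongly continuous
representation which preserves $\ip\cdot\cdot$. By (\ref{q}) it passes to a
strongly continuous representation by isometries of a dense subspace of
$\cH_+^{phys}$, and this extends to a unitary representation. The formula for
general $\psi$ follows on summing over $r$.
\eop

\subsection{Physical states}

Explicit states of positive square are available on every shell. Extend the dot
product bilinearly to complex vectors. Put $v=(0,1,i,0,\dots,0)$,
$v'=(0,0,0,1,i,0,\dots,0)$ and
\begin{equation}\label{regge}
\ep(p)=(p\cdot v)v'-(p\cdot v')v,\qquad \psi_n(p)=(\ep(p)\cdot\al_{-1})^n\,\Om_0 .
\end{equation}
These are familiar states of the leading Regge trajectory. The vector
$L_1\psi_n$ is proportional to $p\cdot\ep=0$, the vector $L_2\psi_n$ is
proportional to $\ep\cdot\ep=0$, and $L_m\psi_n=0$ for $m\geq3$. Hence
$\psi_n(p)\in\cH'(p)$ for $p\in V^+_{2n-2}$. Its square is
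$n!\,(2|p\cdot v|^2+2|p\cdot v'|^2)^n$, which is positive almost everywhere on the
shell.

\section{String field theory}

\subsection{Propagator}

For now $d\geq3$ is arbitrary. Fix any conjugation $C$ on $\cF$, that is an
antiunitary involution, which commutes with $M^2$ and $\cJ$. Test functions are
elements of the Schwartz space $\cS=\cS(\bbR^d,\cF_+)$, and $F\in\cS$ is
\emph{real} if $CF=F$. With
$\tilde F(p)=(2\pi)^{-d/2}\int e^{-ip\cdot x}F(x)\,dx$ we define
\begin{equation}
(\Pi F)_r=\sqrt{2\pi}\,P_r\tilde F\big|_{V_r^+},\qquad EF=\sum_r\Delta_r*P_rF .
\end{equation}
By (\ref{sum}), $\Pi$ is a continuous map from $\cS$ to $\cH_+$. By (\ref{sum}) and
(\ref{Delta}) the series for $EF$ converges uniformly to a bounded function. The
operator $E$ is the propagator $E^+-E^-$ of $-\square+M^2$. We write
$\ip F{EG}=\int\ip{F(x)}{(EG)(x)}\,dx$.

\begin{lem}\label{prop}
For real $F,G\in\cS$,
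\begin{equation}\label{im}
2\,{\rm Im}\ip{\Pi F}{\Pi G}=-\ip F{EG}.
\end{equation}
This vanishes if the supports of $F$ and $G$ are spacelike separated.
\end{lem}

\pr Inserting the definition of the Fourier transform gives
\begin{equation}
\ip{(\Pi F)_r}{(\Pi G)_r}=\iint\Delta_r^+(x-y)\,\ip{P_rF(x)}{P_rG(y)}\,dx\,dy .
\end{equation}
The Schwartz function $\ip{P_rF(x)}{P_rG(y)}$ is real valued, because
$\overline{\ip\psi\chi}=\ip{C\psi}{C\chi}$. So taking twice the imaginary part
replaces $\Delta_r^+$ by $-\Delta_r$. Summing over $r$ gives (\ref{im}). If the
supports are spacelike separated, each term vanishes by the support property of
$\Delta_r$.
\eop

\subsection{Field operators}

Let $\cK=\Fock(\cH_+)$ be the symmetric Fock space over $\cH_+$, with vacuum $\Om$
and indefinite inner product $\ip\Psi\Xi=(\Psi,\Ga(\cJ)\Xi)$. Here
$\Ga(T)=\bigoplus_nT^{\otimes n}$. A subscript $f$ denotes the vectors with
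finitely many particles. Let $a^\da(\psi)$ be the usual creation operator and let
$a(\psi)$ be its adjoint for $\ip\cdot\cdot$. Both are bounded on each
$n$-particle subspace, and $[a(\psi),a^\da(\chi)]=\ip\psi\chi$ on $\cK_f$. We put
\begin{equation}
\phi(\psi)=a^\da(\psi)+a(\psi).
\end{equation}
The same notation is used over $\cH_+^{phys}$, where $\cJ=1$. A vector
$a^\da(\psi_1)\cdots a^\da(\psi_n)\Om$ is called a \emph{product vector} with
factors $\psi_i$.

The following observation will be applied to $U(a,\La)$, to $q$ and to $u(a,\La)$.

\begin{lem}\label{functor}
Let $T$ be a linear map from a subspace $D$ of one of the spaces $\cH_+$,
$\cH_+^{phys}$ into one of these spaces, and suppose that $T$ preserves
$\ip\cdot\cdot$. On the span of the product vectors with factors in $D$, the map
$\Ga(T)$ preserves $\ip\cdot\cdot$ and satisfies
\begin{equation}\label{inter}
\Ga(T)\phi(\psi)=\phi(T\psi)\Ga(T)\qquad(\psi\in D).
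\end{equation}
If $D$ is closed and $T$ is a contraction, then $\Ga(T)$ preserves $\ip\cdot\cdot$
on $\Fock(D)$, and (\ref{inter}) holds on $\Fock(D)_f$.
\end{lem}

\pr The map $\Ga(T)$ applies $T$ to each factor, so it intertwines $a^\da(\psi)$
and $a^\da(T\psi)$. The formula
\begin{equation}
a(\psi)\prod_ia^\da(\psi_i)\,\Om=\sum_j\ip\psi{\psi_j}\prod_{i\neq j}a^\da(\psi_i)\,\Om
\end{equation}
shows that it intertwines $a(\psi)$ and $a(T\psi)$. The same formula expresses the
inner product of two product vectors through the inner products of their factors.
If $T$ is a contraction then so is $\Ga(T)$, and the last statement follows by
continuity.
\eop

\begin{defn}
The string field is $\Phi(F)=\phi(\Pi F)$, acting on $\cK_f$, for $F\in\cS$. We
also define $\cU(a,\La)=\Ga(U(a,\La))$, on the span of the product vectors with
factors in the domain of $U(a,\La)$, and
$F_{a,\La}(x)=\Ga(\La)F(\La^{-1}(x-a))$.
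\end{defn}

Since $M^2$ and $\Ga(\La)$ are unbounded, $(-\square+M^2)F$ and $F_{a,\La}$ need not
belong to $\cS$. A formula containing one of them is asserted whenever it does
belong to $\cS$, as happens for instance if $F$ involves finitely many levels. This
convention is implicit in \cite{Dim02}; see also the first remark below.

\begin{thm}\label{field}\
\begin{enumerate}
\item On $\cK_f$ we have $\Phi(F)^\da=\Phi(F)$ and $\Phi((-\square+M^2)F)=0$. For
real $F,G$ we have $[\Phi(F),\Phi(G)]=-i\ip F{EG}$, and this is zero if the
supports are spacelike separated.
\item The operators $\cU(a,\La)$ form a positive energy representation which
preserves $\ip\cdot\cdot$. On the domain of $\cU(a,\La)^{-1}$,
\begin{equation}
\cU(a,\La)\Phi(F)\cU(a,\La)^{-1}=\Phi(F_{a,\La}).
\end{equation}
\end{enumerate}
\end{thm}

\pr Symmetry is immediate from the definition. The field equation holds because
$p^2+r=0$ on $V_r^+$, so that $\Pi(-\square+M^2)F=0$. The commutator equals
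$2i\,{\rm Im}\ip{\Pi F}{\Pi G}$, which is evaluated in Lemma \ref{prop}.

The group law holds on the dense invariant domain spanned by product vectors whose
factors lie in blocks. Translation by a time $t$ multiplies an $n$-particle wave
function by $\exp(it(p_1^0+\dots+p_n^0))$, so the energy is positive. A change of
variables in the Fourier transform gives
\begin{equation}\label{PiU}
\Pi F_{a,\La}=U(a,\La)\Pi F .
\end{equation}
The remaining claims are Lemma \ref{functor} with $T=U(a,\La)$.
\eop

We now impose the constraints. Following \cite{Dim02}, put
\begin{equation}
\cK'=\Fock(\cH'_+),\qquad \cK''=\cK'\cap(\cK')^\perp,\qquad
\cK_f^{phys}=\cK'_f/\cK''_f,
\end{equation}
and call $F\in\cS$ \emph{constrained} if $\Pi F\in\cH'_+$.

\begin{thm}[Observable fields]\label{main}
Let $d=26$. The inner product induced on $\cK'/\cK''$ is positive definite. The
completion $\cK^{phys}$ of this space is naturally identified with
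$\Fock(\cH_+^{phys})$, and $\cK_f^{phys}$ is dense in it. Moreover:
\begin{enumerate}
\item For constrained $F$ the operator $\Phi(F)$ induces an operator on
$\cK_f^{phys}$, the observable field, again written $\Phi(F)$. It extends to all
finite particle vectors of $\cK^{phys}$ by continuity on each $n$-particle
subspace.
\item For real constrained $F,G$ the observable fields satisfy
\begin{equation}
[\Phi(F),\Phi(G)]=-i\ip F{EG}.
\end{equation}
\item The representation $\cU(a,\La)$ induces a strongly continuous unitary
representation on $\cK^{phys}$. If $F$ is constrained then so is $F_{a,\La}$, and
on all finite particle vectors
\begin{equation}\label{final}
\cU(a,\La)\Phi(F)\cU(a,\La)^{-1}=\Phi(F_{a,\La}).
\end{equation}
\end{enumerate}
\end{thm}

\pr Let $Q=\Ga(q):\cK'\to\Fock(\cH_+^{phys})$. By (\ref{q}) and Lemma
\ref{functor},
\begin{equation}\label{Q}
(Q\Psi,Q\Xi)=\ip\Psi\Xi\qquad(\Psi,\Xi\in\cK').
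\end{equation}
Hence the kernel of $Q$ is exactly $\cK''$, and the inner product on $\cK'/\cK''$
is positive definite. Since $q$ has dense range, $Q\cK'_f$ is dense. So $Q$
identifies $\cK^{phys}$ with $\Fock(\cH_+^{phys})$ and $\cK_f^{phys}$ with
$Q\cK'_f$.

If $F$ is constrained then $\Phi(F)$ preserves $\cK'_f$, and there (\ref{inter})
reads
\begin{equation}
Q\,\Phi(F)=\phi(q\Pi F)\,Q .
\end{equation}
Thus the observable field exists and equals $\phi(q\Pi F)$. This proves the first
item. The commutator of two such fields is
$2i\,{\rm Im}(q\Pi F,q\Pi G)=2i\,{\rm Im}\ip{\Pi F}{\Pi G}$, so the second item is
Lemma \ref{prop}.

By Lemma \ref{u} we have $Q\,\cU(a,\La)=\Ga(u(a,\La))\,Q$ on product vectors with
factors in $\cH'_+$ and in the domain of $U(a,\La)$. These span a dense subspace
of $\cK'$. So the induced representation is $\Ga(u(a,\La))$, which is unitary and
strongly continuous. By (\ref{PiU}) and the invariance of each $\cH'_r$, the
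function $F_{a,\La}$ is constrained, and $q\Pi F_{a,\La}=u(a,\La)q\Pi F$. Now
(\ref{final}) is Lemma \ref{functor} with $T=u(a,\La)$.
\eop

\res
\begin{enumerate}
\item On the physical space the condition $F_{a,\La}\in\cS$ can be dropped. For any
constrained $F$, each $P_rF_{a,\La}=(P_rF)_{a,\La}$ is a constrained test function,
and $\sum_rq\Pi P_rF_{a,\La}$ converges to $u(a,\La)q\Pi F$. So the series
$\sum_r\Phi(P_rF_{a,\La})$ converges on finite particle vectors. If we take it as
the definition of $\Phi(F_{a,\La})$, then (\ref{final}) always holds.

\item There are nonzero observable fields with real test functions at every level
$n\geq1$, for any choice of $C$. Let $f\in C_0^\infty(\bbR^d)$ be supported in
$p^0>0$ and not identically zero on $V^+_{2n-2}$. Define $F_+$ by
$\tilde F_+=f\psi_n$, with $\psi_n$ as in (\ref{regge}), and put $F=F_++CF_+$. The
Fourier transform of $CF_+$ is $C\tilde F_+(-p)$, which vanishes for $p^0>0$. Hence
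$\Pi F=\Pi F_+$. So $F$ is real and constrained, and $q\Pi F\neq0$.
\end{enumerate}

Finally we recover the approximate locality of \cite{Dim02}. It applies to the
fields on $\cK$, and also to the observable fields when the test functions are
constrained. We write $F_a=F_{a,1}$.

\begin{cor}
Let $F,G\in\cS$ be real and let $\ep>0$. As $|a|\to\infty$ in the region
$|a^0|<(1-\ep)|\vec a|$, we have for every $n$
\begin{equation}
[\Phi(F_a),\Phi(G)]=-i\ip{F_a}{EG}=\cO(|a|^{-n}).
\end{equation}
\end{cor}

\pr Choose a smooth real function $\theta$ which is supported in $|x|\leq1$ and
equals one near the origin. Put $R=\ep|\vec a|/5$ and $F^R(x)=\theta(x/R)F(x)$, and
define $G^R$ in the same way. The supports of $(F^R)_a$ and $G^R$ are spacelike
separated, so $\ip{(F^R)_a}{EG^R}=0$. The differences $F-F^R$ and $G-G^R$ are
$\cO(R^{-n})$ in every Schwartz seminorm. By (\ref{im}) and (\ref{PiU}), all real
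test functions satisfy $|\ip{F_a}{EG}|\leq2\|\Pi F\|\,\|\Pi G\|$, uniformly in $a$.
The result now follows from bilinearity and the continuity of $\Pi$.
\eop

\begin{thebibliography}{99}

\bibitem{AsNa00} M. Asano, M. Natsuume, The no-ghost theorem for string theory in
curved backgrounds with a flat timelike direction, arXiv:hep-th/0005002.

\bibitem{BGP07} C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

\bibitem{Bro72} R. C. Brower, Phys. Rev. D 6 (1972), 1655.

\bibitem{BrTh71} R. C. Brower, C. B. Thorn, Nucl. Phys. B 31 (1971), 163.

\bibitem{SGP26} E. de Sabbata, P. A. Grassi, M. Porrati, $T\bar T$ deformations
through BRST symmetry, arXiv:2601.06247.

\bibitem{Dim00} J. Dimock, Locality in free string field theory, J. Math. Phys. 41
(2000), 40--61.

\bibitem{Dim02} J. Dimock, Locality in free string field theory II, Ann. Henri
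Poincar\'e 3 (2002), 613--634; arXiv:math-ph/0102027.

\bibitem{FGZ86} I. B. Frenkel, H. Garland, G. J. Zuckerman, Semi-infinite
cohomology and string theory, Proc. Nat. Acad. Sci. USA 83 (1986), 8442.

\bibitem{FuOh06} K. Furuuchi, N. Ohta, On the no-ghost theorem in string theory,
arXiv:hep-th/0607105.

\bibitem{GoTh72} P. Goddard, C. B. Thorn, Compatibility of the dual Pomeron with
unitarity and the absence of ghosts in the dual resonance model, Phys. Lett. B 40
(1972), 235--238.

\bibitem{GSW87} M. B. Green, J. H. Schwarz, E. Witten, \emph{Superstring Theory},
Vol. 1, Cambridge University Press, 1987.

\bibitem{KaOg83} M. Kato, K. Ogawa, Nucl. Phys. B 212 (1983), 443.

\bibitem{Low94} D. Lowe, Causal properties of free string field theory, Phys. Lett.
B 326 (1994), 223.

\bibitem{Mar93} E. Martinec, The light cone in string theory, Class. Quantum Grav.
10 (1993), L187.

\bibitem{Pol98} J. Polchinski, \emph{String Theory}, Vol. 1, Cambridge University
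Press, 1998.

\bibitem{ReSi75} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics
II}, Academic Press, 1975.

\bibitem{StWi74} F. Strocchi, A. S. Wightman, J. Math. Phys. 15 (1974), 2198.

\bibitem{Tho87} C. B. Thorn, Nucl. Phys. B 286 (1987), 61.

\bibitem{Tho11} C. B. Thorn, Improved proof of the no-ghost theorem for fermion
states of the superstring, arXiv:1110.5510.

\bibitem{Tom08} L. Tomassini, Local aspects of free open bosonic string field
theory, arXiv:0812.0213.

\end{thebibliography}

\end{document}
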